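\documentclass{article}

\usepackage{amsmath,amssymb,theorem,enumitem,hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\tor}{{\mathbb T}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Z}{{\mathsf Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
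\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
{\nolinebreak $\Box$ \end{trivlist}}

\title{The Pardon algebra for zero-cycles:\\ orbifolds and arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend computed the tautological part of the rational Pardon algebra of $0$-cycles in $d$-folds. We identify the whole algebra with the homology of an explicit Thom spectrum. This holds in every topological or motivic homology theory, and the $d$-folds may be Deligne-Mumford stacks. For schemes we obtain the integral form of Behrend's theorem, with all of its torsion. For stacks we obtain a larger polynomial algebra, and a universal formula for point counts on proper orbifolds.
\end{abstract}

\tableofcontents

\section*{Introduction}

Pardon's approach to curve counting~\cite{pardon} collects all enumerative problems in one algebra, and then finds local generators for it. Behrend~\cite{behrend} carried this out for $0$-cycles, with rational coefficients. We determine the Pardon algebra of $0$-cycles with arbitrary coefficients, and we allow the points to move on orbifolds.

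\paragraph{Summary of main result.}
Fix $d\geq0$, and consider smooth separated morphisms $X\to S$ of relative dimension $d$. In the \emph{scheme case} $X$ and $S$ are schemes. In the \emph{stack case} they are Deligne-Mumford stacks, and the morphism need not be representable. As in~\cite{behrend}, let $ZX=\coprod_n[X^n_S/\Sigma_n]$. For a homology theory $E$ put
$$P_\ast(E)=\varinjlim_{X/S}E_\ast(ZX)\,.$$
The main theorem of~\cite{behrend} concerns rational singular homology. It says that the equivariant multiple points generate a polynomial subalgebra $\qq[q_{n,\lambda}]$, where $n\geq1$ and $\lambda_1\geq\ldots\geq\lambda_d\geq n-1$, and that this subalgebra contains the classes of geometric interest.

Let $\B$ be the stack of finite groupoids $R\rightrightarrows D$ with a $d$-dimensional representation $V$. In the scheme case, admit only equivalence relations. The stack $\B$ carries the vector bundle $N=\Gamma(D,V)/\Gamma(D,V)^R$. Our main result, Theorem~\ref{main}, is a canonical isomorphism
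$$P_\ast(E)\cong E_\ast(\B,N)$$
with the homology of the Thom spectrum of $N$. Here $E$ is any spectrum, or any motivic spectrum over any field. This includes Chow-Witt theory, for which an extension was suggested in~\cite{behrend}. Over $\cc$ we draw three consequences.
\begin{items}
\item In the scheme case, $P_\ast(H\zz)=\zz[q_{n,\lambda}]\oplus(\text{torsion})$. More precisely, each monomial $\prod q_{n,\lambda}^{a_{n,\lambda}}$ contributes one copy of the integral homology of the finite group $\prod\Sigma_n\wr\Sigma_{a_{n,\lambda}}$, and there is nothing else (Theorem~\ref{integral}).
\item In the stack case, $P_\ast(H\qq)=\qq[q_{n,\tau,\lambda}]$. Here $\tau=(G,V)$ runs over all finite groups with a $d$-dimensional representation, and the generators are equivariant multiple points of $[V/G]$ (Theorem~\ref{poly}). Behrend's generators are those with $G=1$.
\item For a smooth proper Deligne-Mumford stack $X$,
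$$\log\sum_n[Z_nX]\,t^n=\sum_{\tau=(G,V)}\int_{X_\tau}e(V^G)\sum_{K\subset G}\mu(K,G)\,|K|\,\log\Z_K\,.$$
Here $X_\tau$ is a fixed locus, $\mu$ is the M\"obius function of the lattice of subgroups, and $\Z_K$ is the equivariant partition function of $[V/K]$ (Theorem~\ref{formula}). The term $G=1$ is Behrend's formula.
\end{items}
We work throughout with the stack $ZX$. Its coarse space has the same rational homology. The integral homology of the coarse space, and Pardon's integral bivariant groups, give other integral forms of the algebra, which we do not compute.

\paragraph{Outline.}
In the first part we show that the colimit over families is an exact functor. This is an algebraic counterpart of Pardon's observation that over simplicial bases his colimit is a homotopy colimit~\cite[\S1.1]{pardon}. It allows us to use long exact sequences where \cite{behrend} uses double point degenerations.

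In the second part we stratify $ZX$ by the groupoid of isomorphisms between the points of a cycle. Each stratum is computed by deformation to the normal bundle, a device we take from~\cite{behrend}. The closure of each stratum is the image of a finite unramified morphism from a stack smooth over the base. The Gysin maps of these morphisms split all the long exact sequences.

The third part contains the explicit results. It ends with an extension to orbifold surfaces of the universality theorem of Ellingsrud, G\"ottsche and Lehn~\cite{EGL}.

Decompositions by local groups and their representations are familiar from orbifold cobordism, see Druschel~\cite{druschel} and Joyce~\cite{joyce}, and the way our sequences split is modelled on the tom Dieck splitting. Voisin~\cite{voisin} studies a related dual question, that of universally defined Chow classes on varieties and their powers. Karpov and Thimm~\cite{KT} use stratifications and bordism groups to find generators of a Pardon algebra of curves in Calabi-Yau fourfolds.

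\paragraph{Conventions.}
We work over a field $k$, which is $\cc$ in the third part. Schemes and stacks are of finite type over $k$, apart from evident infinite disjoint unions, on which homology is the direct sum. Stacks have quasi-affine diagonal. For Deligne-Mumford stacks this just means separated diagonal. Finite morphisms are representable. A group or groupoid is {\bf tame} if its automorphism groups have order invertible in $k$.

\section{Pardon homology with arbitrary coefficients}

\subsection{Homology}

Let $\mathbf D$ be the stable motivic homotopy category or, if $k=\cc$, the category of sheaves of spectra in the analytic topology. We rely on the following results. Every stack $Y$ has a smooth cover $U\to Y$ by an affine scheme which has sections Nisnevich locally \cite[Theorem~1.2]{DH}. On stacks with such covers, $\mathbf D$ satisfies descent along the cover and has the six operations, also for non-representable morphisms. For smooth $g$ we have $g^!=\Sigma^{T_g}g^\ast$, where $\Sigma^\xi$ denotes the Thom twist by $\xi$. See \cite{khan} and~\cite{CD}.

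A {\bf homology theory} is an object $E\in\mathbf D(k)$. For a stack $a:Y\to\Spec k$ and a virtual vector bundle $\xi$ on $Y$, put
$$\omega_Y=a^!\mathbf 1\,,\qquad M(Y,\xi)=a_!\Sigma^\xi\omega_Y\,,\qquad E_\ast(Y,\xi)=\pi_\ast\big(E\otimes M(Y,\xi)\big)\,.$$
In the motivic setting this is bigraded. In the topological setting it is the $E$-homology of the Thom spectrum of $\xi$ over the homotopy type of $Y$. We omit pullbacks of $\xi$ from the notation. We need three formal consequences of the six operations (compare~\cite{DJK}).

\begin{enumerate}[label=(H\arabic*)]
\item $E_\ast$ is covariant and additive. The projection of a torsor under a vector bundle induces an isomorphism.
\item Let $U_\bullet$ be the \v Cech nerve of a cover $U\to Y$ as above. For every $Y'\to Y$, the object $M(Y',\xi)$ is the geometric realization of $M(Y'\times_YU_\bullet,\xi)$.
\item Let $f:W\to Y$ be a finite unramified morphism of Deligne-Mumford stacks, both smooth over $S$, with normal bundle $N_f$. Then $f^\ast\omega_Y=\Sigma^{N_f}\omega_W$ and $f_\ast=f_!$. So the unit $\omega_Y\to f_\ast f^\ast\omega_Y$ defines a Gysin map
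$$f^!:E_\ast(Y,\xi)\longrightarrow E_\ast(W,\xi+N_f)\,.$$
Gysin maps are compatible with composition and with external products. They commute with pushforward along a base change $S'\to S$, and along an \'etale base change $Y'\to Y$. If $f$ is a closed immersion, there is a long exact sequence, natural in $S$,
$$\cdots\to E_\ast(Y\setminus W,\xi)\to E_\ast(Y,\xi)\stackrel{f^!}{\longrightarrow}E_\ast(W,\xi+N_f)\to\cdots$$
\end{enumerate}

\subsection{Families and cycle spaces}

\begin{defn}
A {\bf family} is a smooth separated morphism $X\to S$ of Deligne-Mumford stacks, of relative dimension $d$, whose geometric fibres have tame stabilizers. In the scheme case we require $X$ and $S$ to be schemes. Morphisms of families are cartesian squares.
\end{defn}

The cycle space $Z_nX=[X_S^n/\Sigma_n]$ is smooth over $S$. Its points over an $S$-scheme $T$ are the morphisms $x:D\to X_T$ over $T$, where $D\to T$ is finite \'etale of degree $n$. Its relative tangent bundle $\Theta$ has fibre $\Gamma(D,x^\ast T_{X/S})$. We call $n$ the {\bf cycle degree}.

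\begin{defn}
The {\bf Pardon homology} of $E$ is $P_\ast(E)=\varinjlim E_\ast(ZX)$, where the colimit is over all families and $ZX=\coprod_{n\geq0}Z_nX$.
\end{defn}

For families $X\to S$ and $X'\to S'$ we have $Z(X_{S'}\amalg X'_S)=ZX\times ZX'$. If $E$ is a ring spectrum, external products therefore make $P_\ast(E)$ a ring. In the stack case, $P_\ast(H\qq)$ is the Hopf algebra $H_\ast^{\rm sep}$ of \cite[Section~3]{behrend}.

\subsection{Exactness}

In this subsection an {\bf object} over an affine scheme $T$ means either a family over $T$, or a morphism from $T$ to a fixed stack $Y$. In both instances the affine schemes equipped with an object form a category $\mathcal A$. A functor from $\mathcal A$ to abelian groups is {\bf homotopy invariant} if it inverts the projections $T\times\aaa^1\to T$, where the source carries the pulled back object.

The next lemma is a special case of the theory of Ferrand pushouts \cite{ferrand,AHHR}.

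\begin{lem}\label{glue}
Let $T$ be the pushout of two closed immersions $T_1\leftarrow T_0\to T_2$ of affine schemes. Objects over $T_1$ and $T_2$, together with an isomorphism over $T_0$, glue to an object over $T$.
\end{lem}
\begin{pf}
The scheme $T$ is affine of finite type. By \cite[Th\'eor\`eme~2.2]{ferrand}, a flat module on $T$ is the same as a pair of flat modules on $T_1$ and $T_2$ with an isomorphism over $T_0$. So flat schemes over the $T_i$ glue, compatibly with fibre products. The result is their pushout in the category of schemes \cite[Tag~0E25]{stacks}. As $T_1$ and $T_2$ cover $T$, the properties of being smooth, \'etale, separated or finite can be checked on the two pieces. This settles families of schemes.

Let $X_i\to T_i$ be families of stacks with common restriction $X_0$. Choose affine \'etale atlases $U_i'\to X_i$, and let $U_0$ be the fibre product over $X_0$ of their restrictions. It is affine, and it lifts to an affine scheme \'etale over $U_i'$ \cite[Tag~04D1]{stacks}. Adding to this lift an affine atlas of $X_i\setminus X_0$, we get affine atlases $U_i\to X_i$ which both restrict to $U_0$. The affine groupoids $U_i\times_{X_i}U_i\rightrightarrows U_i$ glue to an \'etale groupoid with finite diagonal. Its quotient is the required family.

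Finally, consider morphisms $T_i\to Y$, and a smooth affine atlas $U\to Y$. The schemes $T_i\times_YU$ glue to a smooth cover $U'\to T$. By the pushout property we get compatible morphisms $U'\to U$ and $U'\times_TU'\to U\times_YU$. They descend to $T\to Y$.
\end{pf}

\begin{prop}\label{exact}
The colimit over $\mathcal A$ preserves exact sequences of homotopy invariant functors.
\end{prop}
\begin{pf}
Call two parallel morphisms of $\mathcal A$ equivalent if every homotopy invariant functor identifies them. The colimit of such a functor can be computed over the quotient category, so it suffices to show that this category is filtered. It has finite coproducts. It remains to coequalize two morphisms $f_0,f_1:S\to T$ in $\mathcal A$.

Choose a closed immersion $e:S\to\aaa^m$. Then
$$j:S\times\{0,1\}\longrightarrow T\times\aaa^m\times\aaa^1\,,\qquad(s,i)\longmapsto(f_i(s),e(s),i)$$
is a closed immersion. Glue $S\times\aaa^1$ to $T\times\aaa^{m+1}$ along $j$, and call the result $T'$. By Lemma~\ref{glue}, the objects pulled back from $S$ and $T$ glue to an object over $T'$. Let $h:T\to T'$ be induced by the zero section of $T\times\aaa^{m+1}$.

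The morphisms $(f_i,0)$ and $j(-,i)$ from $S$ to $T\times\aaa^{m+1}$ agree after projection to $T$, so they are equivalent. Hence $hf_i$ is equivalent to the composition $S\times\{i\}\to S\times\aaa^1\to T'$. The two inclusions of $S$ in $S\times\aaa^1$ are equivalent as well. So $hf_0$ is equivalent to $hf_1$.
\end{pf}

\subsection{Reduction to affine bases}

\begin{lem}\label{affine}
For every stack $Y$, the map $\varinjlim_{T\to Y}E_\ast(T,\xi)\to E_\ast(Y,\xi)$ is an isomorphism. The colimit is over affine schemes $T$.
\end{lem}
\begin{pf}
We suppress $\xi$. If $Y$ is quasi-affine, there is a torsor $J\to Y$ under a vector bundle with $J$ affine \cite[Lemme~1.5]{jouanolou}. Every $T\to Y$ lifts to $J$, so $E_\ast(J)$ surjects onto the colimit. The composition to $E_\ast(Y)$ is an isomorphism by (H1). This proves the lemma in this case.

In general, take $U_\bullet$ as in (H2). The schemes $U_p$ and $T\times_YU_p$ are quasi-affine. Hence
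$$\varinjlim_{T\to Y}E_\ast(T\times_YU_p)=\varinjlim_{T\to Y}\ \varinjlim_{T'\to T\times_YU_p}E_\ast(T')=\varinjlim_{T'\to U_p}E_\ast(T')=E_\ast(U_p)\,.$$
The middle equality holds because, for given $T'\to U_p$, the choice $T=T'$ is initial.

For $Y'\to Y$, let $F_p(Y')$ be the $E$-homology of the $p$-skeleton of the semi-simplicial object $M(Y'\times_YU_\bullet)$. There are long exact sequences
$$\cdots\to F_{p-1}(Y')\to F_p(Y')\to E_{\ast-p}(Y'\times_YU_p)\to\cdots$$
of homotopy invariant functors of $Y'$. Proposition~\ref{exact}, the five lemma and induction on $p$ give $\varinjlim_TF_p(T)=F_p(Y)$. Now take the colimit over $p$, using (H2).
\end{pf}

\begin{rmk}[Pardon's trick]\label{trick}
Let $Y$ be a stack over $S$ which is attached to the family $X\to S$, compatibly with base change; for example $Y=Z_nX$. By Lemma~\ref{affine}, a class on $Y$ comes from an affine scheme $T\to Y$. This morphism factors through a section of $Y\times_ST\to T$. So in the colimit over families, every class is pushed forward along a section, in a family with affine base. In the language of~\cite{behrend}, every class is horizontal.
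\end{rmk}

\section{The splitting theorem}

\subsection{Subgroupoids}

\begin{defn}
Let $\B_{n,r}$ be the stack whose $T$-points are the triples $(D,R,V)$, where
\begin{items}
\item $D\to T$ is finite \'etale of degree $n$,
\item $R\rightrightarrows D$ is a tame groupoid, with $R\to T$ finite \'etale of degree $r$,
\item $V$ is a vector bundle of rank $d$ on $\G=[D/R]$.
\end{items}
In the scheme case we require $R$ to be an equivalence relation. Put $\B=\coprod_{n,r}\B_{n,r}$. Let $\Theta$ be the vector bundle on $\B$ obtained by pushing $V|_D$ forward to $T$. By tameness, the invariants $\Theta^R$ form a subbundle. We put $N=\Theta/\Theta^R$.
\end{defn}

The stack $\B_{n,r}$ is a finite disjoint union, over groupoids $R_0$, of quotients of the affine scheme of functors $R_0\to\GL_d$ by $\GL_d^n\rtimes\Aut R_0$. So it satisfies our conventions.

Now let $X\to S$ be a family. A point $x:D\to X_T$ of $Z_nX$ has the groupoid
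$$R_x=D\times_{X_T}D\rightrightarrows D\,.$$
It is finite and unramified over $T$, because $X\to S$ is separated and Deligne-Mumford. Let $Z_n^{\leq r}X$ be the locus where the geometric fibres of $R_x$ have at most $r$ points.

\begin{defn}
Let $W_{n,r}X$ be the stack of pairs $(x,R)$, where $x$ is a $T$-point of $Z_nX$, and $R\subset R_x$ is an open and closed subgroupoid with object scheme $D$, which is \'etale of degree $r$ over $T$. Put $WX=\coprod_{n,r}W_{n,r}X$.
\end{defn}

Such an $R$ factors $x$ as $D\to\G\to X_T$. Taking for $V$ the pullback of $T_{X/S}$ to $\G$, we get morphisms
$$Z_nX\stackrel{f}{\longleftarrow}W_{n,r}X\stackrel{\kappa}{\longrightarrow}\B_{n,r}\,,$$
compatible with base change. In the scheme case, $WX$ is the disjoint union of the partial diagonals, modulo the symmetric groups.

\begin{lem}\label{strata}
\begin{items}
\item $W_{n,r}X$ is smooth over $S$. The morphism $f$ is finite and unramified, with normal bundle $\kappa^\ast N$.
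\item $Z_n^{\leq r}X$ is open, and $W_{n,s}X$ is empty over it for $s>r$.
\item The part $W^\circ_{n,r}X$ of $W_{n,r}X$ over $Z_n^{\leq r}X$ is a closed substack of $Z_n^{\leq r}X$, with complement $Z_n^{\leq r-1}X$. It consists of the $(x,R)$ for which $\G\to X_T$ is a closed immersion.
\end{items}
\end{lem}
\begin{pf}
We may assume $S$ affine. Fix a geometric point $(x_1,\ldots,x_n)$ of $X^n_S$, represented in such a way that isomorphic $x_i$ are equal. Let $R_0$ be its groupoid, and $G_i=\Aut(x_i)$. \'Etale locally on its coarse space, $X$ is a quotient $[U_i/G_i]$ near $x_i$, with $U_i$ affine and with a fixed point $u_i$ above $x_i$ \cite[Lemma~2.2.3]{AV}. We use the same chart for equal points.

Let $Y$ be an open neighbourhood of $(u_1,\ldots,u_n)$ in $U_1\times_S\ldots\times_SU_n$. It is \'etale over $Z_nX$. An arrow $a=(g:i\to j)$ of $R_0$ defines the closed subscheme $Y^a=\{gy_i=y_j\}$ of $Y$. Over $Y$, the scheme $\coprod_aY^a$ is an open and closed part of $R_x$ which contains the central fibre. As $R_x$ is finite over $Y$, we can shrink $Y$ so that $R_x=\coprod_{a}Y^a$.

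A closed subscheme of $T$ which is \'etale over $T$ is open. So, locally on a $Y$-scheme $T$, a subgroupoid as in the definition of $WX$ is given by a subgroupoid of $R_0$. This shows that
\begin{equation}\label{local}
WX\times_{ZX}Y=\coprod_{R\subset R_0}Y^R\,,\qquad Y^R=\bigcap_{a\in R}Y^a\,,
\end{equation}
where $R$ runs over the subgroupoids containing all objects. In particular, $f$ is finite and unramified.

Choose one object $i$ in each component of $R$, and let $K_i$ be its automorphism group in $R$. Then $Y^R$ is open in the fibre product of the fixed loci $U_i^{K_i}$. By tameness these are smooth over $S$, and their tangent spaces are the invariants \cite[Section~3]{edixhoven}. So the relative tangent bundle of $WX$ is $\Theta^R\subset\Theta$. This proves (i).

If the centre of the chart lies in $Z_n^{\leq r}X$, then $|R_0|\leq r$, and (ii) follows. In this case the part of (\ref{local}) with $|R|=r$ is $Y^{R_0}$ if $|R_0|=r$, and is empty otherwise. This gives the first claim of (iii). Finally, $(x,R)$ lies in $W^\circ_{n,r}X$ if and only if $R=R_x$. This means that the proper morphism $\G\to X_T$ is a monomorphism, that is, a closed immersion.
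\end{pf}

\subsection{Deformation argument}

\begin{prop}\label{deform}
The map
$$\kappa_\ast:\varinjlim_{X/S}E_\ast(W^\circ_{n,r}X,N)\longrightarrow E_\ast(\B_{n,r},N)$$
is an isomorphism, where the colimit is over families with affine base.
\end{prop}
\begin{pf}
Let $(D,R,V)$ be a point of $\B_{n,r}$ over an affine scheme $T$. The total space of $V$ is a family over $T$, which is a scheme in the scheme case. The zero section $\G\to V$ is a closed immersion, so it defines a section $T\to W^\circ_{n,r}V$. This is natural in $T$. By Lemma~\ref{affine}, pushforward along these sections defines a map $\sigma$ from $E_\ast(\B_{n,r},N)$ to the colimit. We have $\kappa_\ast\sigma={\rm id}$, so it remains to show that $\sigma$ is surjective.

By Remark~\ref{trick}, every class in the colimit is of the form $w_\ast\alpha$, where $w$ is a section of $W^\circ_{n,r}X\to T$ for some family $X\to T$ with $T$ affine, and $\alpha\in E_\ast(T,N)$. The section $w$ gives a closed immersion $\G\to X$, with ideal $I$, say. As $\G$ is \'etale over $T$, its normal bundle is $V$. Form the deformation to the normal bundle
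$$X'=\Spec_X\bigoplus_{j\in\zz}I^ju^{-j}\longrightarrow T\times\aaa^1\,,$$
where $u$ is the coordinate on $\aaa^1$, and $I^j=\Oh_X$ for $j\leq0$. It is smooth of relative dimension $d$ over $T\times\aaa^1$, and affine over $X$. So it is a family. Its fibres at $u=1$ and $u=0$ are $X$ and $V$.

The family $X'$ contains $\G\times\aaa^1$ as a closed substack, with normal bundle $V\times\aaa^1$. We get a section of $W^\circ_{n,r}X'$ whose image in $\B_{n,r}$ is constant along $\aaa^1$. It restricts to $w$ at $u=1$, and to the zero section at $u=0$. By (H1), $w_\ast\alpha$ is in the image of $\sigma$.
\end{pf}

\subsection{The main theorem}

The maps $\kappa_\ast f^!:E_\ast(ZX)\to E_\ast(\B,N)$ are compatible with morphisms of families, by (H3). So they induce a map $\Phi$ on $P_\ast(E)$. Disjoint union of groupoids makes $\B$ a monoid, and $N$ is additive with respect to it.

\begin{thm}\label{main}
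For every homology theory $E$, in the scheme case as well as in the stack case,
$$\Phi:P_\ast(E)\longrightarrow E_\ast(\B,N)$$
is an isomorphism. If $E$ is a ring spectrum, it is an isomorphism of rings. The group $P_\ast(E)$ does not change if the bases of the families are restricted to any class containing the affine schemes.
\end{thm}
\begin{pf}
{\bf Step 1. Affine bases.} Fix $n$. Let $P^r$ be the colimit of $E_\ast(Z_n^{\leq r}X)$ over families with affine base, and let $Q^r=\bigoplus_{s\leq r}E_\ast(\B_{n,s},N)$. By Lemma~\ref{strata}(ii) and (H3), the restriction of $\kappa_\ast f^!$ defines maps $\Phi^r:P^r\to Q^r$, compatible as $r$ varies. We show by induction that they are isomorphisms. For $r<0$ both sides vanish.

Lemma~\ref{strata}(iii) and (H3) give a long exact sequence for each family. Its terms are homotopy invariant functors of the family, so by Proposition~\ref{exact} it stays exact in the colimit. It forms the top row of a commutative diagram
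$$\begin{array}{ccccccccc}
\cdots&\to&P^{r-1}&\to&P^r&\to&\varinjlim E_\ast(W^\circ_{n,r}X,N)&\to&\cdots\\[2pt]
&&\big\downarrow{\scriptstyle\Phi^{r-1}}&&\big\downarrow{\scriptstyle\Phi^r}&&\big\downarrow{\scriptstyle\kappa_\ast}\\[4pt]
0&\to&Q^{r-1}&\to&Q^r&\to&E_\ast(\B_{n,r},N)&\to&0\,.
\end{array}$$
The left vertical map is an isomorphism by induction. Hence $P^{r-1}\to P^r$ is injective in all degrees, and the top row is short exact. The right vertical map is an isomorphism by Proposition~\ref{deform}. So $\Phi^r$ is an isomorphism.

For each family, $Z_nX=Z_n^{\leq r}X$ when $r$ is large. Taking the colimit over $r$, we see that $\Phi$ is an isomorphism on the colimit $P^{\rm aff}$ of $E_\ast(ZX)$ over families with affine base.

{\bf Step 2. Arbitrary bases.} Let $P$ be the colimit formed with a larger class of bases. The map $P^{\rm aff}\to P$ is surjective by Remark~\ref{trick}. Its composition with $\Phi$ is an isomorphism by Step~1. So both maps are isomorphisms.

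{\bf Step 3. Products.} There are no isomorphisms between points of different summands of a disjoint union. So $W(X_{S'}\amalg X'_S)=WX\times WX'$, compatibly with $f$, and $\kappa$ takes this product to the disjoint union of groupoids. Gysin maps commute with external products, so $\Phi$ is multiplicative.
\end{pf}

\begin{rmk}[Twists]
The bundle $\Theta$ on $ZX$ and the bundle $\Theta$ on $\B$ have the same pullback to $WX$. So we may add $m\Theta$ to every twist in the proof, and obtain
$$\varinjlim E_\ast(ZX,m\Theta)\cong E_\ast(\B,N+m\Theta)\,,\qquad m\in\zz\,.$$
The case $m=-1$ corresponds to the bivariant grading in \cite{pardon} and~\cite{behrend}. The choice of $m$ matters for theories without Thom isomorphisms, such as Chow-Witt theory.
\end{rmk}

Let $\C=\coprod_{n\geq1}\C_n\subset\B$ be the part where the groupoid is connected and has $n$ objects. Decomposing a groupoid into its components gives
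\begin{equation}\label{free}
\B=\coprod_{\ell\geq0}[\C^\ell/\Sigma_\ell]\,.
\end{equation}

\begin{cor}\label{einfty}
In the topological setting, $P_\ast(E)$ is the $E$-homology of the free $E_\infty$-ring on the Thom spectrum $M(\C,N)$.
\end{cor}

\begin{cor}\label{schemes}
In the scheme case, $\C_n=B(\GL_d\times\Sigma_n)$, and $N=V\otimes(k^n/k)$ on $\C_n$. Hence, for every $E$,
$$P_\ast(E)\cong\bigoplus_{(a_1,a_2,\ldots)}E_\ast\Big(B\prod_n(\GL_d\times\Sigma_n)\wr\Sigma_{a_n}\,,\ \bigoplus_n\big(V\otimes(k^n/k)\big)^{\boxplus a_n}\Big)\,.$$
The sum is over sequences of non-negative integers, almost all zero.
\end{cor}

\section{Points on varieties and orbifolds}

From now on $k=\cc$, and we are in the topological setting. We write $H_\ast=P_\ast(H\qq)$. Homology has rational coefficients unless otherwise stated, and we use Thom isomorphisms to drop the twist $N$.

\subsection{Equivariant multiple points}

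A {\bf type} is an isomorphism class $\tau=(G,V)$ of a finite group with a $d$-dimensional representation, not necessarily faithful. For each type, choose a decomposition $V=V_1\oplus\ldots\oplus V_s$ into irreducibles. The torus $\tor=\mathbb G_m^s$ scales the summands, and $H^\ast(B\tor)=\qq[\gamma_1,\ldots,\gamma_s]$. Let $\Pi_\tau\subset\Sigma_s$ be the group of permutations $w$ for which there is an automorphism $\phi$ of $G$ with $V_{w(j)}\cong\phi^\ast V_j$ for all $j$. Define $\nu(n)\in\zz_{\geq0}^s$ by
$$\nu_j(n)=n\dim V_j-\dim V_j^G\,,$$
so that the equivariant Euler class of $V^n/V^G$ is $\gamma^{\nu(n)}$.

\begin{defn}
For $\lambda\in\zz_{\geq0}^s$, let $\pp^\lambda=\prod_j\pp^{\lambda_j}$ and $\V=\bigoplus_jV_j\otimes\Oh_{\pp^{\lambda_j}}(1)$. The $n$-fold zero section of the family $[\V/G]\to\pp^\lambda$ is a section of $Z_n[\V/G]$. The {\bf equivariant multiple point} $q_{n,\tau,\lambda}$ is the pushforward of $[\pp^\lambda]$ along this section.
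\end{defn}

This class has homological degree $2|\lambda|$, and depends only on the $\Pi_\tau$-orbit of $\lambda$. For $G=1$ we have $\Pi_\tau=\Sigma_d$ and $\nu_j(n)=n-1$, and we recover the class $q_{n,\lambda}$ of the introduction of~\cite{behrend}. (In the body of that paper it is divided by $n!$.)

A connected groupoid with $n$ objects is isomorphic to $G\times\{1,\ldots,n\}^2$ for some $G$, and representations of finite groups are rigid. So $\C_n$ is a disjoint union of classifying stacks $\C_{n,\tau}$, one for each type. In particular $\C_{1,\tau}=BA_\tau$, where $A_\tau$ is the automorphism group of the pair $(G,V)$. Repeating the single object $n$ times defines $\iota_n:\C_{1,\tau}\to\C_{n,\tau}$. Let $b_{n,\tau,\lambda}$ be the image of $[\pp^\lambda]$ under
$$\pp^\lambda\longrightarrow B\tor\longrightarrow BA_\tau\stackrel{\iota_n}{\longrightarrow}\C_{n,\tau}\,.$$

\begin{lem}\label{basis}
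The morphism $\iota_n$ is finite \'etale of degree $n!\,|G|^{n-1}$. The classes $b_{n,\tau,\lambda}$, for $\lambda\in\zz_{\geq0}^s/\Pi_\tau$, form a basis of $H_\ast(\C_{n,\tau})$.
\end{lem}
\begin{pf}
A lift through $\iota_n$ consists of an ordering of the objects, and an arrow from the first object to each of the others. This gives the first claim.

Write $\C_{n,\tau}=B\Gamma$. The groups $A_\tau\subset\Gamma$ have the same identity component, the centralizer $C=\GL(V)^G$. The group $G^n\rtimes\Sigma_n$ maps to $\Gamma$, by conjugating the arrows and permuting the objects. It commutes with $C$, and acts transitively on the set $\Gamma/A_\tau$ of lifts. So $A_\tau$ and $\Gamma$ have the same coinvariants in $H_\ast(BC)$, and $\iota_{n\ast}$ is an isomorphism.

The torus $\tor$ is maximal in $C$. Its normalizer in $A_\tau$ permutes the weight spaces $V_j$ through $\Pi_\tau$. So $H_\ast(BA_\tau)$ is the space of $\Pi_\tau$-coinvariants of $H_\ast(B\tor)$. The latter has the basis $[\pp^\lambda]$, which $\Pi_\tau$ permutes.
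\end{pf}

\begin{prop}\label{hopf}
The map $\Phi$ identifies $H_\ast$ with the Hopf algebra $\qq[b_{n,\tau,\lambda}]$, in which the generators are primitive.
\end{prop}
\begin{pf}
The statement about algebras follows from Theorem~\ref{main}, (\ref{free}) and Lemma~\ref{basis}. The coproduct of~\cite{behrend} is the transfer along the addition map $ZX\times_SZX\to ZX$, followed by pushforward to $ZX\times ZX$. We have
$$WX\times_SWX=WX\times_\B(\B\times\B)\,.$$
By (H3), $\Phi$ therefore takes the coproduct to the transfer along the disjoint union map $\B\times\B\to\B$. A connected groupoid has only the two trivial decompositions, so classes on $\C$ are primitive.
\end{pf}

\begin{lem}\label{phiq}
With integer coefficients we have
$$\Phi(q_{n,\tau,\lambda})=\sum_R\kappa_{R\ast}\big(e(V^n/(V^n)^R)\cap[\pp^\lambda]\big)\,.$$
The sum is over the subgroupoids $R\subset G\times\{1,\ldots,n\}^2$ containing all objects, and $\kappa_R:\pp^\lambda\to\B$ classifies $(R,\V)$.
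\end{lem}
\begin{pf}
The $n$-fold zero section factors through the \'etale chart $Y=\V^{\oplus n}$ of $Z_n[\V/G]$. Formula (\ref{local}) holds on the whole of this chart, and the $Y^R$ are subbundles. The Gysin map to a subbundle is the cap product with the Euler class of the quotient. Now apply (H3).
\end{pf}

\begin{thm}\label{poly}
In the stack case, the entire rational Pardon algebra is the polynomial ring
$$H_\ast=\qq[q_{n,\tau,\lambda}]\,,$$
where $n\geq1$, where $\tau$ runs over all types, and where $\lambda$ runs over the $\Pi_\tau$-orbits of vectors with $\lambda_j\geq\nu_j(n)$ for all $j$. In the scheme case the same holds with $G=1$.
\end{thm}
\begin{pf}
Grade $H_\ast(\B)$ by the number $r$ of arrows. This is an algebra grading, in which $b_{n,\tau,\lambda}$ has weight $n^2|G|$. In Lemma~\ref{phiq} the full groupoid contributes $b_{n,\tau,\lambda-\nu(n)}$, and every other term has smaller weight. So the monomials in the $\Phi(q_{n,\tau,\lambda})$ are related to the monomials in the $b_{n,\tau,\lambda-\nu(n)}$ by a unitriangular matrix. The latter are a basis, by Proposition~\ref{hopf}.
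\end{pf}

\begin{rmk}
Section~3 of~\cite{behrend} admits stacks as families. The theorem there that all horizontal classes are tautological has to be read for representable families: the generators with $G\neq1$ are horizontal, and do not lie in $\qq[q_{n,\lambda}]$. For instance, the number of automorphisms of a point which act trivially on its tangent space is locally constant in families. It defines an enumerative theory which distinguishes a point of $\aaa^d\times BG$ from a point of $\aaa^d$.
\end{rmk}

\subsection{Consequences I: integral coefficients}

Here we are in the scheme case. For a monomial $Q=\prod q_{n,\lambda}^{a_{n,\lambda}}$ in the generators of Theorem~\ref{poly}, let $|Q|$ be its homological degree, and put
$$\Aut Q=\prod_{n,\lambda}\Sigma_n\wr\Sigma_{a_{n,\lambda}}\,.$$

\begin{thm}\label{integral}
Let $E$ be a complex oriented $E_\infty$-ring, such as $MU$, $KU$ or an Eilenberg-Mac\,Lane spectrum of a commutative ring. Then
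$$P_\ast(E)\cong\bigoplus_QE_{\ast-|Q|}(B\Aut Q)\,.$$
For a commutative ring $\Lambda$, the map $\Lambda[q_{n,\lambda}]\to P_\ast(H\Lambda)$ is an isomorphism onto the sum of the groups $H_0(B\Aut Q,\Lambda)$. In particular,
$$P_\ast(H\zz)=\zz[q_{n,\lambda}]\oplus({\rm torsion})\,.$$
\end{thm}
\begin{pf}
The $E$-homology of $B\GL_d$ is free on the classes $[\pp^\lambda]$, for partitions $\lambda$ with at most $d$ parts. On $\C_n$ the bundle $N$ has rank $d(n-1)$. By Corollary~\ref{schemes} and the Thom isomorphism, there is an equivalence of $E$-modules
$$E\otimes M(\C,N)\simeq\bigoplus_{n\geq1}\ \bigoplus_{\lambda_1\geq\ldots\geq\lambda_d\geq n-1}\Sigma^{2|\lambda|}E\otimes(B\Sigma_n)_+\,.$$
By Corollary~\ref{einfty}, $P_\ast(E)$ is the homotopy of the free $E_\infty$-algebra over $E$ on this module. The free algebra functor takes sums to tensor products. The $a$-th extended power of $\Sigma^{2i}(B\Sigma_n)_+$ is the Thom spectrum of the complex bundle $(\cc^i)^a$ over $B(\Sigma_n\wr\Sigma_a)$. Applying the Thom isomorphism again gives the first claim.

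For $E=H\Lambda$, the summands $H_0(B\Aut Q,\Lambda)$ are spanned by the monomials in the classes $b$. Each $\kappa_R$ in Lemma~\ref{phiq} factors through a product of maps $\iota_j:B\GL_d\to\C_j$, one for each component of $R$. So $\Phi(q_{n,\lambda})$ is a polynomial in the $b$ with integer coefficients, and the triangularity argument of Theorem~\ref{poly} applies over $\Lambda$. Finally, the higher integral homology of a finite group is torsion.
\end{pf}

\begin{cor}
In cycle degree $n$, the torsion of $P_\ast(H\zz)$ is annihilated by $n!$, and has elements of every prime order $p\leq n$. The map $\Lambda[q_{m,\lambda}]\to P_\ast(H\Lambda)$ is bijective in cycle degree $n$ if and only if $n!$ is invertible in $\Lambda$.
\end{cor}
\begin{pf}
If $Q$ has cycle degree $n$, then $\Aut Q$ is a subgroup of $\Sigma_n$. For $Q=q_{1,0}^n$ it is all of $\Sigma_n$, whose integral homology has $p$-torsion for every $p\leq n$. For the last claim, use that $H_i(B\Sigma_n,\zz)\otimes\Lambda$ injects into $H_i(B\Sigma_n,\Lambda)$.
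\end{pf}

\subsection{Consequences II: proper orbifolds}

We return to the stack case, with rational coefficients. Fix a type $\tau=(G,V)$. For a subgroup $K\subset G$, let $q^K_{n,\lambda}$ be the class of the $n$-fold zero section of $[\V/K]\to\pp^\lambda$. Define
\begin{align*}
\Z_K&=1+\sum_{n\geq1}\sum_{\lambda\in\zz_{\geq0}^s}q^K_{n,\lambda}\,\gamma^\lambda\,\frac{t^n}{n!\,|K|^n\,e(V)^n}\,,\\
F_\tau&=e(V^G)\sum_{K\subset G}\mu(K,G)\,|K|\,\log\Z_K\,.
\end{align*}
Here $e$ is the $\tor$-equivariant Euler class, and $\mu$ is the M\"obius function of the lattice of subgroups of $G$. These series lie in $H_\ast[[\gamma]][e(V)^{-1}][[t]]$.

Let $X$ be a smooth proper Deligne-Mumford stack of dimension $d$. Let $X_\tau$ be the stack of pairs $(x,K)$, where $x$ is a point of $X$ and $K\subset\Aut(x)$ is a subgroup with $(K,T_xX)\cong\tau$. This is the part of $WX$ over $\C_{1,\tau}$. So it is smooth and proper, and it is empty for almost all $\tau$. Through $\kappa:X_\tau\to BA_\tau$, any $\Pi_\tau$-invariant power series in $\gamma$ can be integrated over $X_\tau$. For $G=1$ we have $X_\tau=X$, and the $\gamma_j$ are the Chern roots of $X$.

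\begin{thm}\label{formula}
The series $F_\tau$ has no poles in $\gamma$, and is $\Pi_\tau$-invariant. The coefficients of $\gamma^\lambda t^n$ in the $F_\tau$, for all $\tau$, all $n\geq1$ and all $\lambda\in\zz_{\geq0}^s/\Pi_\tau$, form a basis of the primitive elements of $H_\ast$. For every smooth proper Deligne-Mumford stack $X$ of dimension $d$,
$$\sum_{n\geq0}[Z_nX]\,t^n=\exp\sum_\tau\int_{X_\tau}F_\tau\,.$$
\end{thm}
\begin{pf}
{\bf Step 1. The local series.} For $K\subset G$, let $\beta_n^K=\sum_\lambda b^K_{n,\lambda}\gamma^\lambda$, where $b^K_{n,\lambda}$ is the image of $[\pp^\lambda]\in H_\ast(B\tor)$ in $H_\ast(\C_{n,(K,V)})$. On the series $\sum_\lambda[\pp^\lambda]\gamma^\lambda$, cap product with $\gamma_j$ acts as multiplication by $\gamma_j$. The diagonal of $B\tor$ maps this series to its tensor square.

Let $L\subset G$. A subgroupoid of $L\times\{1,\ldots,n\}^2$ containing all objects consists of a partition $\pi$ of $\{1,\ldots,n\}$ and a connected subgroupoid on each block $I$. The connected subgroupoid is given by its automorphism group $K\subset L$ at the first object, and by a coset of $K$ for each other object. Its invariants in $V^I$ are isomorphic to $V^K$. So the computation of Lemma~\ref{phiq} gives
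$$\Phi\Big(\sum_\lambda q^L_{n,\lambda}\gamma^\lambda\Big)=\sum_\pi\prod_{I\in\pi}\ \sum_{K\subset L}[L:K]^{|I|-1}\,\frac{e(V)^{|I|}}{e(V^K)}\,\beta^K_{|I|}\,.$$
By the exponential formula,
$$|L|\,\Phi(\log\Z_L)=\sum_{K\subset L}\frac1{e(V^K)}\sum_{n\geq1}\frac{\beta_n^K\,t^n}{n!\,|K|^{n-1}}\,.$$
M\"obius inversion yields
\begin{equation}\label{F}
\Phi(F_\tau)=\sum_{n\geq1}\sum_\lambda\frac{b_{n,\tau,\lambda}}{n!\,|G|^{n-1}}\,\gamma^\lambda t^n\,.
\end{equation}
With Proposition~\ref{hopf}, this proves the assertions about $F_\tau$.

{\bf Step 2. The global series.} Let $C_{n,\tau}X$ be the part of $WX$ over $\C_{n,\tau}$, and let $CX$ be the disjoint union of these. As in (\ref{free}), we have $WX=\coprod_\ell[(CX)^\ell/\Sigma_\ell]$. Gysin maps preserve fundamental classes, so
$$\sum_n\Phi[Z_nX]\,t^n=\exp\sum_{n,\tau}\kappa_\ast[C_{n,\tau}X]\,t^n\,.$$
The pullback of $C_{n,\tau}X$ along $\iota_n$ is $X_\tau$. By Lemma~\ref{basis},
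$$\kappa_\ast[C_{n,\tau}X]=\frac{\iota_{n\ast}\kappa_\ast[X_\tau]}{n!\,|G|^{n-1}}\,.$$
Pairing $\beta_n^G$ with a class $c\in H_\ast(BA_\tau)$ gives $\iota_{n\ast}c$, as one checks on the classes $[\pp^\lambda]$. So by (\ref{F}), the right hand side is the coefficient of $t^n$ in $\Phi\int_{X_\tau}F_\tau$.
\end{pf}

A multiplicative enumerative theory in the sense of~\cite{behrend} is a ring homomorphism $H_\ast\to\qq$. So its values on all proper orbifolds are determined, through an explicit formula, by its equivariant values on the quotients $[V/K]$.

\subsection{An example}

Let $d=2$. For a family $X$ over a scheme $S$, let $X^{[n]}\to S$ be the algebraic space of zero-dimensional closed substacks $Y$ of the fibres with $h^0(\Oh_Y)=n$, see~\cite{OS}. Taking the coarse space of $Y$, and then its cycle, defines a morphism $h$ from $X^{[n]}$ to the coarse space $\overline Z_nX$ of $Z_nX$.

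Suppose that $X=[U/G]$ with $U$ affine. Then $X^{[n]}$ is open and closed in the $G$-fixed locus of the relative Hilbert scheme of points of $U$. So it is smooth over $S$, by Fogarty's theorem~\cite{fogarty}. As $U\to U/G$ is finite, $X^{[n]}$ is proper over the relative Hilbert scheme $\Hilb^n(U/G)$, and hence over $\overline Z_nX$. In general, $h$ is \'etale locally on $\overline Z_nX$ a fibre product over $S$ of such morphisms. So $X^{[n]}$ is always smooth over $S$, and $h$ is proper.

Rationally, $\overline Z_nX$ satisfies Poincar\'e duality over $S$, because $Z_nX$ does. So there is a pushforward $h_!:H^\ast(X^{[n]})\to H^\ast(Z_nX)$, compatible with base change. Let $\Psi$ be a multiplicative characteristic class. The classes $h_!\Psi(T_{X^{[n]}/S})$ are natural in the family, and multiplicative under disjoint unions. By the last assertion of Theorem~\ref{main}, they define a ring homomorphism $H_\ast\to\qq$.

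For proper $X$, this homomorphism takes $[Z_nX]$ to $\int_{X^{[n]}}\Psi$. Equivariant integration over $Z_n[V/K]$ is restriction to the origin, divided by $n!\,|K|^ne(V)^n$. So the homomorphism takes $\Z_K$ to the series of equivariant integrals
$$\Z_K^\Psi=\sum_nt^n\int^\tor_{[V/K]^{[n]}}\Psi\,.$$
Theorem~\ref{formula} thus computes the Chern numbers of $X^{[n]}$ for every smooth proper Deligne-Mumford surface. For isolated orbifold points the answer is as follows.

\begin{cor}
Let $X$ be a smooth proper Deligne-Mumford surface with finitely many points $x$ whose stabilizer $G_x$ is non-trivial. Then
$$\sum_nt^n\int_{X^{[n]}}\Psi=A^{\int_Xc_1^2}\,B^{\int_Xc_2}\,\prod_xC_{G_x,T_xX}\,.$$
Here $A$ and $B$ are the universal series of \cite{EGL} for $\Psi$, and $C_{G,V}$ is the non-equivariant limit of $\Z_G^\Psi\cdot(\Z_1^\Psi)^{-1/|G|}$. This limit exists.
\end{cor}
\begin{pf}
The type with $G=1$ contributes to the logarithm a universal linear combination of $\int_Xc_1^2$ and $\int_Xc_2$. Taking for $X$ a scheme identifies the coefficients with $\log A$ and $\log B$.

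Let $(G,V)=(G_x,T_xX)$. The part of the other $X_\tau$ above $x$ is the quotient stack of the set of non-trivial subgroups $L\subset G$ by conjugation. It contributes the constant term in $\gamma$ of $\frac1{|G|}\sum_{L\neq1}F_{(L,V)}$. We restrict all tori to the scalars. As $V^L=0$ for $L\neq1$, M\"obius inversion gives
$$\sum_{L\neq1}F_{(L,V)}=|G|\log\Z_G-\log\Z_1\,.$$
The left hand side has no poles, by Theorem~\ref{formula}.
\end{pf}

\end{document}
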